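\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\cW{{\mathcal W}}
\def\cV{{\mathcal V}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\ba{\bar\alpha}
\def\hf{\hat f}

\title{On the optimal regularity of holonomies between centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the unstable holonomies between the center leaves of a $C^r$ dynamically coherent partially hyperbolic diffeomorphism are $C^\ell$, for real numbers $0<\ell\le r$, provided that the center leaves are uniformly $C^\ell$ and the Lyapunov exponents of every ergodic measure satisfy $\chi_c^+<\ell\chi_c^-+\min\{1,r-\ell\}\chi_u$. The derivatives depend continuously on the points and on the map. The inequality is optimal for all $r$, $\ell$ and all values of the exponents, and it gives the exact regularity for generic skew products over a hyperbolic toral automorphism. The case $\ell=1$ of the regularity statement is a theorem of Saghin.
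\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Throughout the paper $M$ is a closed smooth manifold. Orders of regularity are real numbers, and non-integer ones refer to the H\"older classes.

\begin{definition}
A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and a Riemannian metric such that, at every point,
$$
\|Df|_{E^s}\|<\min\{1,m(Df|_{E^c})\},\qquad \max\{1,\|Df|_{E^c}\|\}<m(Df|_{E^u}),
$$
where $m(L)=\|L^{-1}\|^{-1}$. We allow $E^s$ to be trivial.
\end{definition}

We write $\cW^s$ and $\cW^u$ for the strong foliations. The map is \emph{dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\cW^{cs}$ and $\cW^{cu}$, which then intersect in a center foliation $\cW^c$. In this case, for $q\in\cW^u(p)$, sliding along unstable leaves defines the holonomy $h^u_{p,q,f}:\cW^c_{loc}(p)\to\cW^c(q)$. Saghin \cite{Sag23} proved that this map is $C^1$, with derivative continuous in $p,q,f$, when $f$ is $C^{1+\theta}$ and $\theta$-unstable bunched. We ask how smooth it is exactly.

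For an ergodic invariant measure $\mu$, let $\chi_c^-(\mu)$ and $\chi_c^+(\mu)$ be the smallest and the largest Lyapunov exponent along $E^c$, and let $\chi_u(\mu)$ be the smallest one along $E^u$.

\begin{definition}
Let $r\ge1$ and $0<\ell\le r$. We say that $f$ is \emph{$(r,\ell)$-unstable bunched} if for every ergodic invariant measure $\mu$,
\begin{equation}\label{eq:bunch}
\chi_c^+(\mu)<\ell\,\chi_c^-(\mu)+\min\{1,r-\ell\}\,\chi_u(\mu).
\end{equation}
\end{definition}

The right hand side is concave in $\ell$, and the inequality holds at $\ell=0$. So the admissible values of $\ell$ form an interval, whose supremum we denote by $\ell^*(f,r)$. If $\lambda_c^\pm$ and $\lambda_u$ are continuous pointwise bounds for the rates of $Df$, then \eqref{eq:bunch} follows from $\lambda_c^+<(\lambda_c^-)^\ell\lambda_u^{\min\{1,r-\ell\}}$. For $r=1+\theta$ and $\ell=1$ this is the $\theta$-unstable bunching of \cite{Sag23}.

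A foliation has \emph{uniformly $C^\ell$ leaves} if its plaques of some fixed size are graphs over their tangent spaces with uniformly bounded $C^\ell$ norms. For $\ell\le1$ this is no restriction on the foliations considered here.

\begin{theorem}\label{th:main}
Let $r\ge1$ and $0<\ell\le r$. Suppose that $f$ is a $C^r$ dynamically coherent partially hyperbolic diffeomorphism which is $(r,\ell)$-unstable bunched and has uniformly $C^\ell$ center leaves. Then $h^u_{p,q,f}$ is $C^\ell$, uniformly for $p,q$ at bounded unstable distance. If $\ell\ge1$, its derivatives of order at most $\ell$ depend continuously on $f,p,q$. The statement for the stable holonomy is obtained by passing to $f^{-1}$.
\end{theorem}

\begin{remark}\label{re:cont}
Here is the precise form of the continuity. Let $k=\lfloor\ell\rfloor\ge1$. Let $f_i$ be dynamically coherent, bounded in $C^r$ and converging to $f$ in $C^k$, with center leaves that are $C^\ell$ uniformly in $i$. Let $p_i\to p$ and $q_i\to q$, where $q_i\in\cW^u(p_i,f_i)$ is at bounded unstable distance from $p_i$. Assume that the $k$-jets of the center leaves at $p_i,q_i$ converge to those at $p,q$, which is automatic for $k=1$. Then the $k$-jet of $h^u_{p_i,q_i,f_i}$ at $p_i$ converges to the $k$-jet of $h^u_{p,q,f}$ at $p$.
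\end{remark}

The leaves have to be $C^\ell$ for the conclusion to make sense. They are uniformly $C^\ell$ when $f$ is $\ell$-normally hyperbolic \cite{HPS77,Wi13}, but we do not assume this, nor any pinching. One can also do without the center foliation.

\begin{theorem}\label{th:cu}
Suppose that $f$ is $C^r$, partially hyperbolic and $(r,\ell)$-unstable bunched, and that $E^{cu}$ is tangent to an invariant foliation $\cW^{cu}$ with uniformly $C^\ell$ leaves. Then the unstable holonomy between any two $C^{\max\{1,\ell\}}$ transversals inside a leaf of $\cW^{cu}$ is $C^\ell$. If $\ell\ge1$, then $\cW^u$ is a $C^\ell$ foliation of each leaf of $\cW^{cu}$. The hypothesis on $\cW^{cu}$ holds under the assumptions of Theorem \ref{th:main}.
\end{theorem}

Every triple of exponents excluded by \eqref{eq:bunch} leads to a counterexample.

\begin{theorem}\label{th:ex}
Let $r\ge1$ and $0<\ell\le r$. Let $\chi^-\le\chi^+<\chi^u$ be real numbers with $\chi^u>0$ and
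$$\chi^+\ge\ell\chi^-+\min\{1,r-\ell\}\chi^u.$$
There is a $C^r$ partially hyperbolic diffeomorphism of a torus, with linear foliations $\cW^{c},\cW^{cs},\cW^{cu}$, such that:
\begin{enumerate}
\item for some constant $c>0$, the triple $(\chi_c^-,\chi_c^+,\chi_u)$ of each ergodic measure has the form $c\,(t\chi^-,t\chi^+,\chi^u)$ with $t\in[0,1]$;
\item some unstable holonomy between center leaves is not $C^\ell$, and not even $C^{\ell-1+\mathrm{Lip}}$ if $\ell$ is an integer.
\end{enumerate}
In particular Theorem \ref{th:main} fails, for every $r$ and $\ell$, if equality is allowed in \eqref{eq:bunch}.
\end{theorem}

Among skew products this behavior is typical. Let $A$ be a hyperbolic automorphism of $\T^{d_1}$. Let $\mathcal S^r$ be the space of $C^r$ diffeomorphisms $F(x,u)=(Ax,G_x(u))$ of $\T^{d_1}\times\T^{d_2}$ which are partially hyperbolic with the fibers as center leaves. It is a Baire space in the $C^r$ topology.

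\begin{theorem}\label{th:gen}
Let $r>1$. For every $F$ in a residual subset of $\mathcal S^r$, the local unstable holonomies between center leaves are uniformly $C^\ell$ for $0<\ell<\ell^*(F,r)$, and are not uniformly $C^\ell$ for $\ell^*(F,r)<\ell\le r$.
\end{theorem}

We do not know whether the analogue of Theorem \ref{th:gen} holds outside the class of skew products.

We now compare these statements with earlier work. The case $r=2$, $\ell\le1$ goes back to Pugh, Shub and Wilkinson \cite{PSW97}. For $C^{1+\theta}$ maps, differentiability was studied by Burns and Wilkinson \cite{BW05} and by Brown \cite{Br22}, who obtained $C^{1+\text{H\"older}}$ holonomies under stronger bunching. Saghin \cite{Sag23} settled the case $\ell=1$, including the continuity in $f$. The known results in higher regularity give up a whole derivative. Wilkinson \cite{Wi13} treats $\ell<r-1$, and the version used recently in \cite[Section 2]{WW26} requires $f\in C^{\ell+1}$ and gives the continuity of the first derivative.

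Smaller losses are known in special situations. See Sadovskaya \cite{Sad20} for diffeomorphism-valued cocycles. Kalinin and Sadovskaya \cite[Lemma 4.3]{KS26} obtain $C^{1+\beta}$ holonomies for $C^{1+\beta}$ maps, under bunching conditions which provide non-stationary linearizations along the transverse foliation. For $r=1$, condition \eqref{eq:bunch} is the counterpart of a H\"older condition from \cite{Wi13}, whose optimality is suggested but left open in \cite[Section 4]{PSW12}. Theorem \ref{th:ex} answers the corresponding question for holonomies between centers. For smooth Anosov maps, the optimality of the classical H\"older exponents is due to Hasselblatt and Wilkinson \cite{Ha94,HW99}.

To our knowledge, the new parts are the treatment of the whole range $r-1<\ell\le r$, where the factor $r-\ell$ appears, the continuity of all the derivatives, and the converse statements.

\subsection{Ideas of the proofs}

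The restriction of $f$ to a leaf is only $C^\ell$, so nothing can be gained by working inside the leaves. A guiding observation of \cite{Sag23} is that differences along unstable leaves behave better than the invariant objects themselves. We use it in the following form. For a $C^r$ map $f$, the map $y\mapsto f(y+w)-f(y)$ has $C^\ell$ norm $O(|w|^{\min\{1,r-\ell\}})$, and this bound survives restriction to any $C^\ell$ leaf.

We apply this to the difference $w_n$ between two backward orbits on the same unstable leaf. Each derivative of $w_n$ solves a linear recursion with a dichotomy, as in the Lyapunov--Perron approach to invariant foliations \cite{CLL91,ZZJ14}. We estimate its increments up to the time when two nearby base orbits separate. A Lipschitz bound then yields one more derivative, by compactness and uniqueness. The same argument gives the continuity, and no smooth approximation of the leaves is needed.

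The examples are triangular skew products, in the spirit of \cite{dL92}. For Theorem \ref{th:gen} we add a small bump which two chosen orbits of fibers meet only once in a very long time.

\subsection{Several applications}

\begin{enumerate}
\item Let $f$ be $C^{1+\theta}$ and dynamically coherent, with $0<\tau\le\theta\le1$ and uniformly $C^{1+\tau}$ center leaves. Then $Dh^u_{p,q,f}$ is $\tau$-H\"older as soon as $\chi_c^+-\chi_c^-<\theta\chi_u-\tau(\chi_u-\chi_c^-)$ for all ergodic measures.
\item Let $f_0$ be smooth, partially hyperbolic and isometric along a smooth center foliation. Fix an integer $r\ge2$ and $\ell<r$. Every $C^r$ diffeomorphism which is $C^1$ close enough to $f_0$ is dynamically coherent with uniformly $C^r$ center leaves \cite{HPS77,PSW97}. By Theorem \ref{th:main}, its holonomies are $C^\ell$. The loss is thus arbitrarily small instead of one derivative.
\item If we regard $E^{cs}$ as the center bundle, Theorem \ref{th:cu} gives the regularity of $\cW^u$ in the whole manifold. For instance, the invariant foliations of an area preserving $C^r$ Anosov diffeomorphism of $\T^2$, $r>1$, are $C^\ell$ for $1\le\ell<\min\{2,(r+1)/2\}$.
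\end{enumerate}

\subsection{Organization of the paper}

Section 2 fixes the rates and contains three lemmas. Theorems \ref{th:main} and \ref{th:cu} are proved in Sections \ref{ss:est}--\ref{ss:cont}, and the converse statements in Sections \ref{ss:ex} and \ref{ss:gen}.

\section{Preparations}

We write $\|\cdot\|_\rho$ for the $C^\rho$ norm and put $\kappa=\min\{1,r-\ell\}$. In this section $f$ is $C^r$ and $(r,\ell)$-unstable bunched.

\subsection{Pointwise rates}

Embed $M$ smoothly in $\R^d$ and use the induced metric. We need the following semi-uniform ergodic theorem \cite{Sc98,SS00}. If $(\phi_n)$ is a subadditive sequence of continuous functions over a homeomorphism of a compact metric space, and $\lim\frac1n\int\phi_n\,d\mu<0$ for every ergodic $\mu$, then $\phi_n<0$ everywhere for all large $n$. By \eqref{eq:bunch} it applies, over $f^{-1}$, to
$$
\phi_n(x)=\log\|Df^n|_{E^{cs}(f^{-n}x)}\|+\ell\log\|Df^{-n}|_{E^{cu}(x)}\|+\kappa\log\|Df^{-n}|_{E^u(x)}\|.
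$$
Replace $f$ by a large iterate, which does not change the holonomies. Using also partial hyperbolicity, we find continuous positive functions $\nu\le\alpha$ and $\beta$, and a number $\epsilon_0>0$, such that
\begin{equation}\label{eq:rates}
\begin{gathered}
\|Df^{-1}|_{E^u(x)}\|<\nu(x)<1,\qquad \|Df^{-1}|_{E^{cu}(x)}\|<\alpha(x),\\
\|Df|_{E^{cs}(f^{-1}x)}\|<\beta(x),\qquad\beta\,\Omega_\ell\le e^{-\epsilon_0},
\end{gathered}
\end{equation}
where
$$
\Omega_\sigma=\max\{\nu,\ \alpha^\sigma\nu^{\min\{1,r-\sigma\}}\},\qquad 0\le\sigma\le r.
$$
Put $\ba=\max\{1,\alpha\}$. For $0\le\sigma\le\sigma'\le r$ we have
\begin{equation}\label{eq:Omega}
\Omega_0=\nu,\qquad \Omega_1\le\alpha,\qquad \Omega_\sigma\le\ba^\sigma,\qquad \ba^{\sigma'-\sigma}\Omega_\sigma\le\Omega_{\sigma'}.
\end{equation}
The last inequality is clear where $\alpha\ge1$. Where $\alpha<1$, we have $\Omega_\sigma=\max\{\nu,\nu^r(\alpha/\nu)^\sigma\}$, which is nondecreasing in $\sigma$.

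Extend $f$ to a compactly supported $C^r$ map $\hf:\R^d\to\R^d$ which, near $M$, is the nearest point projection followed by $f$. Let $\hat E(x)=E^{cs}(x)\oplus(T_xM)^\perp$. Then $D\hf$ maps $\hat E$ into $\hat E$, with the same norm as $Df|_{E^{cs}}$. Let $\Pi^u(x)$ be the projection of $\R^d$ onto $E^u(x)$ along $\hat E(x)$.

\subsection{Second differences and linear recursions}

\begin{lemma}\label{le:diff}
Let $\phi$ be a $C^\rho$ map on $\R^d$ and $0<\tau\le\min\{1,\rho\}$. For $|e|,|w|\le1$,
$$
|\phi(x+e+w)-\phi(x+e)-\phi(x+w)+\phi(x)|\le C\|\phi\|_\rho\,|e|^\tau|w|^{\min\{1,\rho-\tau\}}.
$$
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_\rho=1$. If $\rho\le1$, the left hand side is at most $C\min\{|e|,|w|\}^\rho$, which suffices. If $\rho>1$, put $\theta=\min\{1,\rho-1\}$. The mean value theorem gives the two bounds $C|e|^\theta|w|$ and $C|e||w|^\theta$. The first one suffices when $\tau\le\theta$. Otherwise $\rho=1+\theta$, and a weighted geometric mean of the two is $C|e|^\tau|w|^{\rho-\tau}$.
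\end{proof}

\begin{lemma}\label{le:lin}
For every $\epsilon>0$ there are $\eta,C>0$ with the following property. Let $y_n=f^{-n}(y_0)$, let $\Pi$ be a linear map with $\|\Pi-\Pi^u(y_0)\|\le\eta$, and let the weights $\omega_n$ satisfy
$$
\omega_0=1,\qquad e^\epsilon\nu(y_n)\le\omega_{n+1}/\omega_n\le e^{-\epsilon}/\beta(y_n).
$$
If $u_0,\dots,u_N\in\R^d$ satisfy $|u_n-D\hf(y_{n+1})u_{n+1}|\le\eta|u_{n+1}|+K\omega_n$ for $n<N$, then
$$
\max_{n\le N}\frac{|u_n|}{\omega_n}\le C\Big(K+|\Pi u_0|+\frac{|u_N|}{\omega_N}\Big).
$$
For an infinite sequence with $|u_n|/\omega_n\to0$, the last term can be dropped.
\end{lemma}

\begin{proof}
Let $S$ be the left hand side. Let $a_n$ and $b_n$ be the norms of the components of $u_n/\omega_n$ in $\hat E(y_n)$ and $E^u(y_n)$. Project the recursion to the two bundles, and invert $D\hf$ on $E^u$. By \eqref{eq:rates},
$$
a_n\le e^{-\epsilon}a_{n+1}+C_1(\eta S+K),\qquad b_{n+1}\le e^{-\epsilon}b_n+C_1(\eta S+K),
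$$
with $C_1$ independent of $\eta$. Also $a_N\le C_1|u_N|/\omega_N$ and $b_0\le|\Pi u_0|+\eta S$. Summing the geometric series gives $S\le C_2(\eta S+K+|\Pi u_0|+|u_N|/\omega_N)$, and we take $\eta=1/(2C_2)$. For the last assertion let $N\to\infty$.
\end{proof}

\subsection{Backward iterates of a piece of leaf}\label{ss:back}

Let $\cV$ be $\cW^c$ or $\cW^{cu}$, and assume that it has uniformly $C^\ell$ leaves. Let $U$ be a Euclidean ball of radius at most one. Let $y$ be a map from $U$ into a plaque of $\cV$, with finite $C^{\max\{1,\ell\}}$ norm, and put $y_n=f^{-n}\circ y$. For $t\in U$ and a positive function $\varphi$ on $M$, write
$$
\varphi[n]=\prod_{i=0}^{n-1}\varphi(y_i(t)).
$$

We write $X_n\preceq Y_n$ if $X_n\le Ce^{c\epsilon n}Y_n$. Here $c$ depends only on $r$ and $\ell$. The constant $C$ may depend on $f$, $\epsilon$, $\delta$ and the norms in the hypotheses, but not on $n$ or on the points.

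The parameters are chosen in the following order. Only finitely many values of $c$ will occur, and we fix $\epsilon$ with $(c+1)\epsilon<\epsilon_0$ for all of them. By \eqref{eq:rates} and \eqref{eq:Omega}, Lemma \ref{le:lin} then applies to the weights
\begin{equation}\label{eq:weights}
\omega_n=e^{c\epsilon n}\Omega_\sigma[n],\qquad c\ge1,\quad 0\le\sigma\le\ell.
\end{equation}
Take $\eta$ from that lemma. Finally take $\delta>0$ much smaller than the size of the plaques, and so small that at distance $\delta$:
\begin{itemize}
\item $D\hf$ varies by at most $\eta$, and $\log\nu$ and $\log\alpha$ vary by at most $\epsilon$;
\item $\nu(x)$ and $\alpha(x)$ still bound the norms of $Df^{-1}$ on $E^u$ and $E^{cu}$.
\end{itemize}

Given $t\ne t'$ in $U$, put $\varrho=|t-t'|$ and $\Delta\phi=\phi(t)-\phi(t')$. Let $N=N(t,t')\le\infty$ be the first $n$ for which the length $L_n$ of the curve $y_n([t,t'])$ exceeds $\delta$. For $n<N$ we have $L_{n+1}\le\alpha(y_n(t))L_n$. Therefore
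\begin{equation}\label{eq:stop}
|\Delta y_n|\le C\varrho\,\alpha[n]\quad\text{for }n\le N,\qquad\qquad 1\le C\varrho\,\alpha[N]\quad\text{if }N<\infty.
\end{equation}
For $n\le N$, the products of $\nu,\alpha,\ba,\Omega_\sigma$ computed at $t'$ are $\preceq$ those computed at $t$. We will use this without further mention. We also use the Fa\`a di Bruno formula: $D^m(g\circ y)$ is a sum of terms $D^ig(y)(D^{m_1}y,\dots,D^{m_i}y)$ with $m_1+\dots+m_i=m$, and the only term with $i=1$ is $Dg(y)D^my$.

\begin{lemma}\label{le:base}
For integers $1\le m\le\ell$ we have $|D^my_n|\preceq(\alpha\ba^{m-1})[n]$. If moreover $0<\tau\le1$ and $m+\tau\le\ell$, then
$$
|\Delta D^my_n|\preceq\varrho^\tau(\alpha\ba^{m+\tau-1})[n]\qquad\text{for }n\le N.
$$
\end{lemma}

\begin{proof}
Write the plaque of $x$ as $\{x+v+\gamma_x(v):v\in T_x\cV,\ |v|<\delta_0\}$, with $\gamma_x(v)\perp T_x\cV$. For $v\in\R^d$ with $|v|<\delta_0$, let $\bar v$ be its orthogonal projection to $T_x\cV$, and set
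$$
g_x(x+v)=f^{-1}(x+\bar v+\gamma_x(\bar v)).
$$
The maps $g_x$ are uniformly $C^\ell$, agree with $f^{-1}$ on the plaque, and satisfy $\|Dg_x(x)\|\le\alpha(x)$. With $g=g_{y_n(t)}$ we have $y_{n+1}=g\circ y_n$ near $t$, and also near $t'$ if $n<N$.

We argue by induction on $m$. The terms of $D^m(g\circ y_n)$ with $i\ge2$ are $\preceq(\alpha^i\ba^{m-i})[n]\le(\alpha\ba^{m-1})[n]$. Hence
$$
|D^my_{n+1}|\le\alpha(y_n(t))|D^my_n|+E_n,\qquad E_n\preceq(\alpha\ba^{m-1})[n].
$$
Iterating gives the first bound, since $\alpha\le\alpha\ba^{m-1}$ and a factor $n$ is absorbed by $\preceq$.

Now apply $\Delta$ to the formula, one factor at a time. One resulting term is $Dg(y_n(t))\Delta D^my_n$. In each of the others, $\Delta$ falls either on a derivative of $y_n$ of lower order, or on $D^ig(y_n)$, where $|\Delta D^ig(y_n)|\le C\varrho^\tau\alpha^\tau[n]$ by \eqref{eq:stop}. In both cases the previous bound is multiplied by at most $\varrho^\tau\ba^\tau[n]$. Since $|\Delta D^my_0|\le C\varrho^\tau$, the same iteration gives the second bound.
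\end{proof}

\section{Proofs}

\subsection{The main estimate}\label{ss:est}

We keep the notation of Section \ref{ss:back}. Theorems \ref{th:main} and \ref{th:cu} will follow from the next statement, in which $z$ is not even assumed to be continuous.

\begin{proposition}\label{pr:key}
Let $\Pi$ be a linear map with $\|\Pi-\Pi^u(y(t))\|\le\eta$ for all $t\in U$. Let $z:U\to M$ satisfy $z(t)\in\cW^u_\delta(y(t))$, and suppose that $\Pi z$ has finite $C^{\max\{1,\ell\}}$ norm. Then $z$ is $C^\ell$, and $\|z\|_\ell$ is bounded in terms of the norms of $y$ and $\Pi z$.
\end{proposition}

Put $z_n=f^{-n}\circ z$ and $w_n=z_n-y_n$, so that
\begin{equation}\label{eq:w}
w_n=\hf(y_{n+1}+w_{n+1})-\hf(y_{n+1}).
\end{equation}
We prove the following claims by induction on the integer $j\ge0$.
\begin{itemize}
\item[$(P_j)$] If $j\le\ell$, then $|D^jw_n|\preceq\Omega_j[n]$, and $w_n$ is $C^j$ when $j\ge1$.
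\item[$(H_j)$] If $0<\tau\le1$ and $j+\tau\le\ell$, then $|\Delta D^jw_n|\preceq\varrho^\tau\Omega_{j+\tau}[n]$ for $n\le N$.
\end{itemize}
The proposition is the case $n=0$. The claim $(P_0)$ holds because $|w_n|\le\delta\nu[n]$.

Assume $(P_j)$, and let $u_n$ be $\Delta D^jw_n$ evaluated on fixed unit vectors. To prove $(H_j)$ it is enough to show that for $n<N$,
\begin{equation}\label{eq:rec}
|u_n-D\hf(y_{n+1}(t))u_{n+1}|\le\eta|u_{n+1}|+E_n,\qquad E_n\preceq\varrho^\tau\Omega_{j+\tau}[n].
\end{equation}
Indeed, apply Lemma \ref{le:lin} with the weights \eqref{eq:weights}, where $\sigma=j+\tau$ and $c$ is larger than the constants met so far. We have $|\Pi u_0|\le C\varrho^\tau$ by the hypotheses on $y$ and $\Pi z$. If $N<\infty$, then $(P_j)$, \eqref{eq:stop} and \eqref{eq:Omega} give
$$
|u_N|\preceq\Omega_j[N]\le C\varrho^\tau(\alpha^\tau\Omega_j)[N]\le C\varrho^\tau\Omega_{j+\tau}[N].
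$$
If $N=\infty$, then $(P_j)$ gives $|u_n|/\omega_n\to0$. In both cases $(H_j)$ follows.

In the next two subsections $y,z,w$ stand for $y_{n+1},z_{n+1},w_{n+1}$, and a prime denotes the value at $t'$. Passing from $[n+1]$ to $[n]$ only changes constants. For any map $\phi$ we have
\begin{equation}\label{eq:split}
\begin{split}
\Delta\big(\phi(z)-\phi(y)\big)={}&\big[\phi(y+w)-\phi(y+w')\big]\\
&+\big[\phi(y+w')-\phi(y)-\phi(y'+w')+\phi(y')\big].
\end{split}
\end{equation}

\subsection{$w_n$ is H\"older}

We prove \eqref{eq:rec} for $j=0$, using \eqref{eq:w} and \eqref{eq:split} with $\phi=\hf$. Since $|w|,|w'|\le\delta$, the first bracket differs from $D\hf(y)\Delta w$ by at most $\eta|\Delta w|$. By Lemma \ref{le:diff}, the second one is bounded by
$$
C|\Delta y|^\tau|w'|^{\min\{1,r-\tau\}}\preceq\varrho^\tau(\alpha^\tau\nu^{\min\{1,r-\tau\}})[n]\le\varrho^\tau\Omega_\tau[n].
$$
This proves $(H_0)$. If $\ell\ge1$ we can take $\tau=1$, and $\Omega_1\le\alpha$ gives
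\begin{equation}\label{eq:lip}
|\Delta w_n|+|\Delta z_n|\preceq\varrho\,\alpha[n]\qquad\text{for }n\le N.
\end{equation}

\subsection{The derivatives of $w_n$ are H\"older}

Let $j\ge1$ and $j+\tau\le\ell$. Assume $(P_m)$ for $m\le j$ and $(H_m)$ for $m<j$. Differentiate \eqref{eq:w} $j$ times and substitute $D^mz=D^my+D^mw$. Then $D^jw_n$ is the sum of:
\begin{enumerate}
\item[(a)] the term $D\hf(z)D^jw$;
\item[(b)] terms $D^i\hf(z)(\,\cdots)$ with $2\le i\le j$, whose arguments are derivatives of $y$ and $w$ of total order $j$, at least one being a derivative of $w$;
\item[(c)] terms $T_i\,Y$ with $1\le i\le j$, where $T_i=D^i\hf(z)-D^i\hf(y)$, $Y=D^{m_1}y\otimes\dots\otimes D^{m_i}y$ and $m_1+\dots+m_i=j$.
\end{enumerate}
Since $i+\tau\le r$, \eqref{eq:lip} gives $|\Delta D^i\hf(z)|\preceq\varrho^\tau\alpha^\tau[n]$.

The increment of (a) is $D\hf(z)\Delta D^jw+(\Delta D\hf(z))D^jw'$. Since $\|D\hf(z)-D\hf(y)\|\le\eta$, the first summand accounts for the terms in $u_{n+1}$ of \eqref{eq:rec}. The second one is $\preceq\varrho^\tau(\alpha^\tau\Omega_j)[n]\le\varrho^\tau\Omega_{j+\tau}[n]$.

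In (b) all arguments have order less than $j$. By Lemma \ref{le:base}, the induction hypothesis and \eqref{eq:Omega}, an argument of order $m$ is $\preceq\ba^m[n]$, and its increment is $\preceq\varrho^\tau\ba^{m+\tau}[n]$. For one argument $D^mw$ we keep the finer bounds $\Omega_m[n]$ and $\varrho^\tau\Omega_{m+\tau}[n]$. Thus the increment of (b) is
$$
\preceq\varrho^\tau(\Omega_m\ba^{j+\tau-m})[n]+\varrho^\tau(\Omega_{m+\tau}\ba^{j-m})[n]\le2\varrho^\tau\Omega_{j+\tau}[n].
$$

For (c) we claim that
\begin{equation}\label{eq:T}
\alpha^i[n]\,|T_i|\preceq\Omega_i[n],\qquad\alpha^i[n]\,|\Delta T_i|\preceq\varrho^\tau\Omega_{i+\tau}[n].
\end{equation}
The first bound follows from $|T_i|\le C|w|^{\min\{1,r-i\}}$. For the second, use \eqref{eq:split} with $\phi=D^i\hf$, which is $C^{r-i}$. By Lemma \ref{le:diff}, the second bracket is $\preceq\varrho^\tau(\alpha^\tau\nu^{\min\{1,r-i-\tau\}})[n]$, as required. If $r-i\ge1$, the first bracket is at most $C|\Delta w|\preceq\varrho^\tau\Omega_\tau[n]$, and $\alpha^i\Omega_\tau\le\Omega_{i+\tau}$. If $r-i<1$, then by \eqref{eq:lip} it is at most
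$$
C|\Delta w|^{r-i}\le C|\Delta w|^\tau(|w|+|w'|)^{r-i-\tau}\preceq\varrho^\tau(\alpha^\tau\nu^{r-i-\tau})[n].
$$
This proves \eqref{eq:T}. Lemma \ref{le:base} gives $|Y|\preceq(\alpha^i\ba^{j-i})[n]$ and $|\Delta Y|\preceq\varrho^\tau(\alpha^i\ba^{j-i+\tau})[n]$. So the increment of (c) is
$$
\preceq\varrho^\tau(\Omega_{i+\tau}\ba^{j-i})[n]+\varrho^\tau(\Omega_i\ba^{j-i+\tau})[n]\le2\varrho^\tau\Omega_{j+\tau}[n].
$$
We have obtained \eqref{eq:rec}, and hence $(H_j)$.

\subsection{$w_n$ has one more derivative}\label{ss:up}

Let $j+1\le\ell$, and assume $(P_m)$ and $(H_m)$ for $m\le j$. Fix $t\in U$ and a unit vector $e$. Formal differentiation of $z_n=\hf(z_{n+1})$ leads to the following system for $Z_n=\partial_eD^jz_n(t)$, $n\ge0$:
\begin{equation}\label{eq:Z}
Z_n=D\hf(z_{n+1})Z_{n+1}+R_n,\qquad\Pi Z_0=\partial_eD^j(\Pi z),\qquad|Z_n-\partial_eD^jy_n|\preceq\Omega_{j+1}[n].
\end{equation}
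Here $R_n$ is a polynomial in the derivatives of $z_{n+1}$ of order at most $j$ and the derivatives of $\hf$ at $z_{n+1}$ of order at most $j+1$. For $j=0$ we have $R_n=0$. The system has at most one solution, by Lemma \ref{le:lin} applied to the difference of two solutions, with $K=0$ and a larger $c$.

For fixed $n$ we have $n\le N(t,t+se)$ when $|s|$ is small. By $(H_j)$ with $\tau=1$, the quotients
$$
\big(D^jz_n(t+se)-D^jz_n(t)\big)/s
$$
are therefore bounded as $s\to0$. Along any sequence $s\to0$ we can extract a subsequence for which they converge for every $n$. The limit solves \eqref{eq:Z}. For $j=0$ this uses only that $\hf$ is $C^1$. For $j\ge1$ it holds because, in the Fa\`a di Bruno formula for $D^jz_n$, every factor except $D^jz_{n+1}$ is already known to be $C^1$ in $t$. By uniqueness the quotients converge. So $\partial_eD^jz_n(t)$ exists and satisfies \eqref{eq:Z}.

If $t_i\to t$, the same extraction applies to $\partial_eD^jz_n(t_i)$, and every limit solves the system at $t$. Hence these partial derivatives are continuous. This proves $(P_{j+1})$, and completes the proof of Proposition \ref{pr:key}.

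\subsection{$h^u_{p,q}$ is $C^\ell$}\label{ss:hol}

Let $S_1\ni p$ and $S_2\ni q$ be the two transversals. They are center plaques in Theorem \ref{th:main}, where we take $\cV=\cW^c$. In Theorem \ref{th:cu} we take $\cV=\cW^{cu}$. The holonomy commutes with $f$. After iterating backwards and shrinking the transversals, we may thus assume that $q$ is very close to $p$ along $\cW^u$ and that $S_1,S_2$ are almost tangent to $E^c$. For center plaques, the number of iterates depends only on the unstable distance.

Let $\Pi=\Pi^u(p)$, and let $\Pi^c$ be the projection onto $E^c(p)$ along $E^s(p)\oplus E^u(p)\oplus(T_pM)^\perp$. Both transversals are graphs over $E^c(p)$. Let $y(t)$ be the graph parametrization of $S_1$. Write $S_2$ as $\{p+v+\psi(v)\}$, where $\psi$ takes values in $\ker\Pi^c$ and $D\psi$ is small.

For small $t\in E^c(p)$ and $\xi\in E^u(p)$, there is a unique point
$$
\Phi(t,\xi)\in\cW^u_\delta(y(t))\quad\text{with}\quad\Pi(\Phi(t,\xi)-p)=\xi.
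$$
Proposition \ref{pr:key}, applied with the parameter $(t,\xi)$, shows that $\Phi$ is $C^\ell$. Moreover $\Phi$ is $2$-Lipschitz in $\xi$, since the local unstable leaves are almost parallel to $E^u(p)$. The holonomy sends $y(t)$ to $\Phi(t,\xi(t))$, where $\xi(t)$ solves
\begin{equation}\label{eq:ift}
\xi=\Pi\psi\big(\Pi^c(\Phi(t,\xi)-p)\big).
\end{equation}
The right hand side is $\frac12$-Lipschitz in $\xi$. If $\ell<1$, this gives $|\xi(t)-\xi(t')|\le C|t-t'|^\ell$ directly. If $\ell\ge1$, then $\xi(t)$ is $C^\ell$ by the implicit function theorem. So the holonomy is $C^\ell$, and for center plaques all bounds are uniform.

Now let $\ell\ge1$, and take $y(t)=p+t+\gamma_p(t)$ for $t\in E^c(p)$, with $\gamma_p$ as in Lemma \ref{le:base}. We have $\Phi(t,\Pi(y(t)-p))=y(t)$, and $\Phi(0,\cdot)$ parametrizes $\cW^u_{loc}(p)$. Hence $D\Phi(0,0)$ is the inclusion of $E^c(p)\oplus E^u(p)$. Thus $\Phi$ is a $C^\ell$ foliation chart for $\cW^u$ in $\cW^{cu}(p)$.

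If $\cV=\cW^c$ and $\ell>1$, the uniform bound on $\|\Phi\|_\ell$ and the inverse function theorem show that $\cW^{cu}$ has uniformly $C^\ell$ leaves. This proves Theorem \ref{th:cu} and the regularity part of Theorem \ref{th:main}.

\subsection{The derivatives are continuous in $p,q,f$}\label{ss:cont}

Let $f_i,p_i,q_i$ be as in Remark \ref{re:cont}. The invariant bundles and the local unstable manifolds depend continuously on the point and on the map, in the $C^1$ topology. So for large $i$ we can use the same iterate, the same functions $\nu,\alpha,\beta$, the same $\epsilon,\eta,\delta$, and the same projections $\Pi,\Pi^c$ as for $f$. All constants in Proposition \ref{pr:key} are then independent of $i$.

Construct $\Phi_i$ for $f_i$, parametrizing the center plaque of $p_i$ as a graph over $E^c(p,f)$. The parameters of $q_i$ converge to the parameter of $q$. We show by induction on the order that the $k$-jets of $f_i^{-n}\circ\Phi_i$ at these parameters converge to the $k$-jet of $f^{-n}\circ\Phi$, for every $n$.

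In order zero this follows from $q_i\to q$. Suppose it holds up to order $j<k$. The derivatives of order $j+1$ solve the system \eqref{eq:Z} for $f_i$, with uniform constants. For each $n$, the coefficients, the data and the weights of that system converge to those for $f$. So every subsequential limit solves \eqref{eq:Z} for $f$, and uniqueness gives the convergence.

Finally, by \eqref{eq:ift}, the $k$-jet of the holonomy is a continuous function of the $k$-jets of $\Phi$ and $\psi$. This finishes the proof of Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:ex}}\label{ss:ex}

Choose an integer $d_1>1+|\chi^-|/\chi^u$. By Dirichlet's unit theorem, a totally real number field of degree $d_1$ has a unit whose conjugates are all positive, exactly one of them being less than $1$. Multiplication by this unit gives a diagonalizable hyperbolic automorphism $A$ of $\T^{d_1}$.

Let $\lambda$ be the smallest unstable eigenvalue of $A$. Rescale the triple so that $\chi^u=\log\lambda$, and put $a=e^{\chi^-}$, $b=e^{\chi^+}$. The stable eigenvalue is at most $\lambda^{1-d_1}<\min\{a,1\}$, and
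$$
\max\{b,1\}<\lambda,\qquad b\ge a^\ell\lambda^\kappa.
$$

\emph{The unperturbed map.} Let $\zeta:\T^3\to[0,1]$ be smooth, supported in a small ball and equal to $1$ near the origin. In coordinates $(y,v_1,v_2)$, let $G$ be the time-one map of the vector field
$$
X=\zeta\cdot(\chi^-y,\ \chi^+v_1+v_2,\ \chi^+v_2),
$$
where $\chi^-y$ is replaced by $-y^3$ if $\chi^-=0$. Along each trajectory $y$ and $v_2$ are monotone, and so is $v_1$ if $v_2$ is constant. Hence the ergodic measures of $G$ are Dirac masses at zeros $u$ of $X$. There the eigenvalues of $DX$ are $t\chi^-,t\chi^+,t\chi^+$, with $t=\zeta(u)$. So $F_0=A\times G$ satisfies (1). By the semi-uniform ergodic theorem it is partially hyperbolic, with the fibers as center leaves.

The $y$-axis is invariant under $G$, and we call $g$ the restriction of $G$ to it. On a small cube $Q=(-\delta,\delta)^3$,
$$
G(y,v)=(g(y),Bv),\qquad B=b\begin{pmatrix}1&1\\0&1\end{pmatrix},
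$$
where $g(y)=ay$ if $a\ne1$, and $g(y)=y/\sqrt{1+2y^2}$ if $a=1$. With $e_2=(0,1)$ we have $nb^n\le|B^ne_2|\le(n+1)b^n$.

\emph{The perturbation.} Let $\zeta_1$ be a bump function supported in $(-\delta,\delta)^2$ and equal to $1$ near $0$. Let $\phi(x,y)$ be a $C^r$ function which is $C^1$ small, vanishes for $x=0$, and vanishes unless $0<y<\delta/2$. Define
$$
F=F_0\circ\Psi,\qquad\Psi(x,y,v)=(x,y,v+\phi(x,y)\zeta_1(v)e_2).
$$
This is a partially hyperbolic skew product over $A$, so $\cW^c,\cW^{cs},\cW^{cu}$ are linear. The function $|y|$ is monotone along the orbits of $F$, and changes strictly at the points of $O=\T^{d_1}\times(Q\cap\{y>0\})$. Thus invariant measures give no mass to $O$. Outside $O$ we have $F=F_0$ and $DF=DF_0$, so $F$ satisfies (1).

Let $x_0$ be a short eigenvector of $A$ for $\lambda$, and put $x_n=\lambda^{-n}x_0$. Below, $J$ is a compact interval, and $\psi$ is a smooth function with maximum $1$ supported in its interior.

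If $r-\ell\ge1$, then $a^\ell\lambda\le b<\lambda$, so $a<1$. Take $J\subset(0,\delta/2)$ so short that the intervals $a^nJ$ are disjoint. Put $J_n=J$ and $\phi(x,y)=\epsilon\phi_1(x)\psi(y)$, where $\epsilon$ is small and $\phi_1$ is smooth with $\phi_1(x_n)=\lambda^{-n}$ for all $n\ge0$.

If $r-\ell<1$, take $J=[1,c_1]$ with $1<c_1<\lambda/a$. Put $J_n=\lambda^{-n}J$ and
$$
\phi(x,y)=\sum_{n\ge n_0}n^{-1/2}\lambda^{-nr}\phi_1(\lambda^nx-x_0)\psi(\lambda^ny).
$$
Here $\phi_1$ is a bump function with $\phi_1(0)=1$ and very small support, and $n_0$ is large. The summands have disjoint supports in $x$ and $C^r$ norms $O(n^{-1/2})$. So $\phi$ is $C^r$ and small.

In both cases $\phi(x_n,\cdot)$ is supported in $J_n$, and it is zero for $n<n_0$ in the second case. The remaining intervals $I_n=g^n(J_n)$ are pairwise disjoint and tend to $0$. Their lengths are $O(a^n)$ in the first case and $O((a/\lambda)^n)$ in the second. From $b\ge a^\ell\lambda^\kappa$ we get
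\begin{equation}\label{eq:big}
\max|\phi(x_n,\cdot)|\cdot|B^ne_2|\ge C^{-1}\sqrt n\,|I_n|^\ell.
\end{equation}

\emph{The holonomy.} Let $n$ be large and $y\in J_n$. Since the intervals $I_i$ are disjoint, $\phi$ vanishes at $(x_{n+i},g^{-i}(y))$ for all $i\ge-n$ with $i\neq0$. So the backward $F$-orbit of $(x_n,y,0)$ is its $F_0$-orbit. It approaches the orbit of $(0,y,0)$ at the rate $\lambda^{-1}$, hence these two points lie on the same unstable leaf.

Going forward, the orbit of $(x_n,y,0)$ is displaced once, by $\phi(x_n,y)e_2$. Its fiber coordinate then stays in $Q$ for $n$ steps, because $|\phi(x_n,y)|\le C\lambda^{-n}$ and $\max\{b,1\}<\lambda$. Therefore the holonomy $h$ from the fiber over $0$ to the fiber over $x_0$ satisfies
$$
h(g^n(y),0)=\big(g^n(y),\ \phi(x_n,y)B^ne_2\big),\qquad y\in J_n.
$$
The $v$-component of $h(\cdot,0)$ vanishes on $I_n$ near the endpoints. If $h$ were $C^\ell$ near the origin, or $C^{\ell-1+\mathrm{Lip}}$ for integer $\ell$, Taylor's formula would bound this component by $C|I_n|^\ell$ on $I_n$. This contradicts \eqref{eq:big}, and proves (2).

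\subsection{Proof of Theorem \ref{th:gen}}\label{ss:gen}

The positive part is Theorem \ref{th:main}. Let $\lambda$ be the smallest modulus of an unstable eigenvalue of $A$, so that $\chi_u=\log\lambda$. Write $F^n(x,u)=(A^nx,G_x^n(u))$.

For a non-integer rational $\ell\in(0,r)$ and $K\in\mathbb N$, let $\mathcal Z_{\ell,K}$ be the set of $F\in\mathcal S^r$ whose holonomies from the fiber over $x$ to the fiber over $x+w$ have $C^\ell$ norm at most $K$, for all $x$ and all $w\in E^u_A$ with $|w|\le1$. Holonomies depend continuously on $F$ in the $C^0$ topology, so these sets are closed. The complement of the union of their boundaries is therefore residual. We will prove the following.

\smallskip
\emph{Claim. If $F$ is an interior point of $\mathcal Z_{\ell,K}$, then $\chi_c^+\le\ell\chi_c^-+\kappa\log\lambda$ for every ergodic measure.}
\smallskip

By concavity, the conclusion of the claim gives \eqref{eq:bunch} for all smaller $\ell$, hence $\ell\le\ell^*(F,r)$. So the claim implies the theorem.

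Suppose that an ergodic measure has $b>a^\ell\lambda^\kappa$, where $a=e^{\chi_c^-}$ and $b=e^{\chi_c^+}$. By the semi-uniform ergodic theorem, $\|DG_x^i\|\le C\lambda_1^i$ for some $\lambda_1<\lambda$ and all $i\ge0$. Also, for all maps near $F$, the holonomy over a short vector $w$ moves the fiber coordinate by at most $C|w|$. Fix a small $\epsilon>0$. Let $n$ be large, and put
$$
\sigma=e^{-4\epsilon n/\theta},\qquad\theta=\min\{1,r-1\}.
$$

\emph{Linearization along a typical orbit.} Let $P_0$ be a typical point of the measure. Let $L_{i,j}$ be the fiber derivative of $F^{j-i}$ at $F^i(P_0)$, and $L=L_{0,n}$. By Oseledets' theorem and temperedness, for large $n$ and $0\le i\le j\le n$,
\begin{gather*}
\|L_{i,j}\|\le e^{\epsilon n}b^{j-i},\qquad\|L_{i,j}^{-1}\|\le e^{\epsilon n}a^{i-j},\\
\|L\|\ge e^{-\epsilon n}b^n,\qquad\|L^{-1}\|\ge e^{-\epsilon n}a^{-n}.
\end{gather*}
Consider an orbit segment which stays within $C\sigma$ of that of $P_0$. Its one-step fiber derivatives differ from those of $P_0$ by $O(e^{-4\epsilon n})$. Expanding the products in powers of these errors, we find that its derivatives $L'_{i,j}$ satisfy
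$$
\|L'_{i,j}-L_{i,j}\|\le Cne^{-2\epsilon n}b^{j-i},\qquad\|(L'_{i,j})^{-1}-L_{i,j}^{-1}\|\le Cne^{-2\epsilon n}a^{i-j}.
$$
Now let the orbit of $(x,u)$ stay $O(\sigma)$-close to that of $P_0$ up to time $n$, and put $\bar u=G_x^n(u)$. The mean value theorem gives
\begin{align}
|G_x^n(u+v)-\bar u-Lv|&\le\tfrac12\|L\||v|&&\text{if }2e^{\epsilon n}\max\{1,b^n\}|v|\le\sigma,\label{eq:fw}\\
|(G_x^n)^{-1}(\bar u+v)-u-L^{-1}v|&\le\tfrac12\|L^{-1}\||v|&&\text{if }2e^{\epsilon n}\max\{1,a^{-n}\}|v|\le\sigma.\label{eq:bw}
\end{align}
The conditions on $v$ ensure, by induction on the time, that the iterates of the segments involved have length at most $\sigma$.

\emph{A base point without early returns.} Let $x_0$ be the base point of $P_0$ and let $e_s\in E_A^s$ be a unit vector. Consider $x=x_0+te_s$ for $0\le t\le\sigma$. For $i\ne0$, the point $A^ix-x$ moves along a straight line of the torus, with speed $|(A^i-I)e_s|$ bounded below uniformly in $i$. So the set of $t$ with $d(A^ix,x)<\sigma^2$ has measure at most $C\sigma^2$. Since $Cn^2\sigma^2<\sigma/2$, we can choose $t$ such that
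\begin{equation}\label{eq:ret}
d(A^ix,x)\ge\sigma^2\qquad\text{for }1\le|i|\le n^2.
\end{equation}
Let $(x,u)$ be the point of the local stable leaf of $P_0$ over $x$.

Take $w$ with $|w|=\sigma^4\lambda^{-n}$ in an invariant line or plane of $A$ associated with an eigenvalue of modulus $\lambda$. Then $|A^iw|\le C\sigma^4\lambda^{i-n}$ for all $i$. Put $x'=x+w$. Let $h_i$ be the holonomy from the fiber over $A^ix$ to the fiber over $A^ix'$, and put $u'=h_0(u)$. The orbits of $(x,u)$ and $(x',u')$ both stay $O(\sigma)$-close to that of $P_0$ up to time $n$.

\emph{The perturbation.} Put $\rho=\sigma^3$ if $r-\ell\ge1$, and $\rho=\sigma^3\lambda^{-n}$ otherwise. In the first case $a<1$, because $a^\ell\lambda<b<\lambda$. So in both cases
$$
|w|\le\sigma\rho,\qquad\rho\max\{1,a^n\}\le\sigma^3.
$$
Let $e$ be a unit vector with $|Le|=\|L\|$. Let $\phi_0$ be a fixed bump function, supported in the unit ball and equal to $1$ near $0$. Define
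$$
\Theta(x+\xi,u'+v)=\Big(x+\xi,\ u'+v+\frac{\rho^{r-1}}{n}\,\frac{\langle\xi,w\rangle}{|w|}\,\phi_0\Big(\frac\xi\rho,\frac v\rho\Big)e\Big).
$$
Then $\|\Theta-\mathrm{id}\|_r\le C/n$. Hence $\tilde F=\Theta\circ F$ tends to $F$ in $C^r$, and belongs to $\mathcal Z_{\ell,K}$ for large $n$. The map $\Theta$ is the identity on the fiber over $x$. Its restriction $\Theta_{x'}$ to the fiber over $x'$ sends $u'$ to $u'+\gamma e$, where $\gamma=\rho^{r-1}|w|/n$. By \eqref{eq:ret}, $\Theta$ is the identity on the fibers over $A^ix$ and $A^ix'$ for $-n^2\le i\le n$, $i\ne0$.

Let $\tilde h_i$ be the holonomies of $\tilde F$. Both $h_{-n^2}$ and $\tilde h_{-n^2}$ are $O(\lambda^{-n^2})$-close to the identity. Pushing them forward and using $\lambda_1<\lambda$, we get, for some $c>0$,
$$
h_n=G^n_{x'}\circ h_0\circ(G_x^n)^{-1},\qquad\tilde h_n=G^n_{x'}\circ\Theta_{x'}\circ h_0\circ(G_x^n)^{-1}+O(e^{-cn^2}),
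$$
with the error measured in the $C^0$ norm. Put $\Gamma=\tilde h_n-h_n$, so that $\|\Gamma\|_\ell\le2K$. Since $\gamma\le\sigma^4\lambda^{-n}$, estimate \eqref{eq:fw} applies at $(x',u')$. At the point $\bar u=G_x^n(u)$ it gives
\begin{equation}\label{eq:low}
|\Gamma(\bar u)|\ge\tfrac12\gamma\|L\|-O(e^{-cn^2}).
\end{equation}

Choose $v$ with $|L^{-1}v|=\|L^{-1}\||v|=4\rho$. Then $|v|\le4\rho e^{\epsilon n}a^n$. Let $k=\lfloor\ell\rfloor$. For $1\le j\le k+1$, estimate \eqref{eq:bw} applies to $jv$, and shows that $(G_x^n)^{-1}(\bar u+jv)$ is at distance at least $2\rho$ from $u$. Since $h_0$ moves points by $O(\sigma\rho)$, the image of this point under $h_0$ is fixed by $\Theta_{x'}$. Hence $\Gamma(\bar u+jv)=O(e^{-cn^2})$.

The finite difference of order $k+1$ and step $v$ of the $C^\ell$ function $\Gamma$ is $O(|v|^\ell)$. So $|\Gamma(\bar u)|\le C|v|^\ell+O(e^{-cn^2})$. Comparing with \eqref{eq:low}, we obtain
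$$
n^{-1}\rho^{r-1}|w|\,e^{-\epsilon n}b^n\le C(\rho\,e^{\epsilon n}a^n)^\ell+O(e^{-cn^2}).
$$
For both choices of $\rho$ we have $\rho^{r-1-\ell}|w|=\sigma^{3(r-\ell)+1}\lambda^{-\kappa n}$. Letting $n\to\infty$ gives $b\le e^{C'\epsilon}a^\ell\lambda^\kappa$, where $C'$ depends only on $r$ and $\ell$. For small $\epsilon$ this contradicts $b>a^\ell\lambda^\kappa$. The claim and the theorem follow.

\begin{thebibliography}{PSW97}

\bibitem[Br22]{Br22} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1608.05886.

\bibitem[BW05]{BW05} K. Burns and A. Wilkinson, \emph{A note on stable holonomy between centers}, preprint, 2005.

\bibitem[CLL91]{CLL91} S.-N. Chow, X.-B. Lin and K. Lu, \emph{Smooth invariant foliations in infinite dimensional spaces}, J. Differential Equations 94 (1991), 266--291.

\bibitem[Ha94]{Ha94} B. Hasselblatt, \emph{Regularity of the Anosov splitting and of horospheric foliations}, Ergodic Theory Dynam. Systems 14 (1994), 645--666.

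\bibitem[HW99]{HW99} B. Hasselblatt and A. Wilkinson, \emph{Prevalence of non-Lipschitz Anosov foliations}, Ergodic Theory Dynam. Systems 19 (1999), 643--656.

\bibitem[HPS77]{HPS77} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS26]{KS26} B. Kalinin and V. Sadovskaya, \emph{Periodic data rigidity for cocycles and hyperbolic automorphisms}, arXiv:2604.13401.

\bibitem[dL92]{dL92} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.

\bibitem[PSW97]{PSW97} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997), 517--546; correction, 105 (2000), 105--106.

\bibitem[PSW12]{PSW12} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations, revisited}, J. Mod. Dyn. 6 (2012), 79--120.

\bibitem[Sad20]{Sad20} V. Sadovskaya, \emph{Diffeomorphism cocycles over partially hyperbolic systems}, Ergodic Theory Dynam. Systems, published online 2020; arXiv:2008.00567.

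\bibitem[Sag23]{Sag23} R. Saghin, \emph{On invariant holonomies between centers}, Ergodic Theory Dynam. Systems, published online 2024; arXiv:2307.01321.

\bibitem[Sc98]{Sc98} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem[SS00]{SS00} R. Sturman and J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000), 113--143.

\bibitem[WW26]{WW26} Z. W. Wang and A. Wilkinson, \emph{Local centralizer rigidity for a non-generic diagonal map}, arXiv:2609.04643.

\bibitem[Wi13]{Wi13} A. Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque 358 (2013), 75--165.

\bibitem[ZZJ14]{ZZJ14} W. Zhang, W. Zhang and W. Jarczyk, \emph{Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms}, Math. Ann. 358 (2014), 69--113.

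\end{thebibliography}

\end{document}
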